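# Convergence of the height process without independence, with an application to critical random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an invariance principle for the height process of a forest in which the offspring law of each vertex may depend on the whole past of the depth-first exploration. Suppose that the rescaled Łukasiewicz path converges to some process $X$, and that the conditional offspring laws satisfy a worst-case form of the Duquesne–Le Gall extinction condition. Then the height process converges jointly, and locally uniformly, to an explicit functional of $X$. The limit need not be a Lévy or Markov process, and the conditional laws need not converge. A weaker condition gives convergence in measure. The invariance principles for (sub)critical and supercritical Galton–Watson forests are special cases. We apply the result to the critical configuration model and to percolation on arbitrary graphs.

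## 1 Introduction

Component sizes in critical random graphs are usually found by proving that an exploration walk converges. This is done by martingale methods, which tolerate dependence. Distances are recorded by the height process, which is not a continuous function of the walk. The general limit theorems for it, due to Duquesne and Le Gall [9] and, in the supercritical case, to Donderwinkel [8], require i.i.d. steps. To use them for a graph, one must first relate its exploration to a Galton–Watson forest.

We show that independence can be dropped. Under a one-sided condition on the conditional offspring laws, convergence of the walk implies convergence of the height process.

We first describe the forests, then state the results and methods, and then discuss earlier work.

### 1.1 Adapted forests and their coding processes

Let $(\mathcal F_k)_{k\ge0}$ be a filtration, and let $\xi_k\in\{0,1,\dots\}$ be $\mathcal F_{k+1}$-measurable. Write $\mathbb E_k$ for conditional expectation given $\mathcal F_k$, and $\mu_k$ for the conditional law of $\xi_k$. Consider the ordered forest whose vertices in depth-first order are $0,1,2,\dots$, and in which $k$ has $\xi_k$ children. We call it an *adapted forest*. If a tree is infinite, some children may never be visited.

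The Łukasiewicz path and the height process are
$$S_k=\sum_{j<k}(\xi_j-1),\qquad h_k=\#\Big\{u<k:\ S_u=\min_{u\le j\le k}S_j\Big\}.$$
The indices counted by $h_k$ are the ancestors of $k$. The descendants of $u$ are the indices after $u$ and before $S$ next hits $S_u-1$. For $u<k$, put
$$r_u(k)=\Big(\min_{u<j\le k}S_j-S_u\Big)^+,\qquad R_k=\sum_{u<k}r_u(k)=S_k-\min_{j\le k}S_j.$$
If $u$ is an ancestor of $k$, then $r_u(k)$ counts the children of $u$ that come after the child leading to $k$. Otherwise $r_u(k)=0$.

### 1.2 Results and methods

Take an adapted forest for each $n$, and integers $a=a_n\to\infty$ and $\gamma=\gamma_n\to\infty$. We usually suppress $n$. Put $N=a\gamma$ and
$$X^n_t=S_{\lfloor Nt\rfloor}/a,\qquad H^n_t=h_{\lfloor Nt\rfloor}/\gamma.$$
For $\lambda>0$, define
$$\varphi_k(\lambda)=\gamma\Big(1-\mathbb E_k\sum_{j=0}^{\xi_k-1}e^{-\lambda j/a}\Big)=\frac{N\,\mathbb E_k\big[e^{-\lambda(\xi_k-1)/a}-1\big]}{a(e^{\lambda/a}-1)}.$$
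This is nondecreasing in $\lambda$. It is the conditional, discrete version of $\psi(\lambda)/\lambda$, where $\psi$ is a Laplace exponent.

For a nonempty set $\mathcal M_n$ of offspring laws, let $g_n$ be the pointwise infimum of their generating functions, and put $q_n(l)=1-g_n^{\circ l}(0)$. We use three conditions.

**(C1)** $X^n$ converges in law in $\mathbb D(\mathbb R_+,\mathbb R)$ to some process $X$.

**(C2)** For all $T,M>0$,
$$\lim_{\lambda\to\infty}\limsup_n\mathbb P\Big(\min_{k<NT}\varphi_k(\lambda)<M\Big)=0.$$

**(C3)** For all $T,\varepsilon>0$ there are deterministic sets $\mathcal M_n$ such that $\limsup_n\mathbb P(\mu_k\notin\mathcal M_n\text{ for some }k<NT)\le\varepsilon$ and
$$\limsup_n\ a\,q_n(\lfloor\delta\gamma\rfloor)<\infty\quad\text{for every }\delta>0.\tag{1.1}$$

Let $L^0$ be the space of measurable functions $\mathbb R_+\to[0,\infty]$, modulo null sets, with the complete separable metric
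$$\varrho(f,g)=\int_0^\infty e^{-t}\,|e^{-f(t)}-e^{-g(t)}|\,dt.$$
On finite functions, this metrises local convergence in measure.

**Theorem 1.1.** *Assume (C1) and (C2). Then $X$ is a semimartingale, and the height process $H$ of $X$, defined by (2.9) below, exists and is finite almost everywhere. It is a measurable function of $X$, and this function depends only on the law of $X$. Moreover,*
$$(X^n,H^n)\xrightarrow{d}(X,H)\quad\text{in }\mathbb D(\mathbb R_+,\mathbb R)\times L^0.$$

**Theorem 1.2.** *Assume (C1) and (C3). Then (C2) holds, $H$ has a continuous version, and*
$$(X^n,H^n)\xrightarrow{d}(X,H)\quad\text{in }\mathbb D(\mathbb R_+,\mathbb R)^2.$$

For i.i.d. offspring satisfying (C1), condition (C2) says that $X$ has infinite variation. With $\mathcal M_n$ a singleton, (1.1) is the extinction hypothesis of [8, 9]. Thus Theorem 1.2 contains the convergence in [9, Theorem 2.3.1] and [8, Theorem 1.2], and it does not distinguish between subcritical and supercritical forests. In those settings, uniqueness of limits identifies $H$ with the height process of Le Gall and Le Jan [17] or of Lambert [16].

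Section 3.3 shows that (1.1) is optimal. It also shows that (C2) cannot be omitted, even when $S$ is a martingale with a Brownian limit. Since (C2) excludes positive drift of order larger than $1/\gamma$ per step, general multitype forests are not covered.

The method is as follows. To each way of assigning lengths to edges we attach a *clock*, which is roughly the expected length created at each step. A first-moment inequality shows that two assignments with the same clock give nearly the same distances to the root. We use this to compare the height with lengths built from the conditional laws. We then compare those with lengths built from the path alone, which pass to the limit. For the last lengths the clock is right only on average over time, and this turns out to be enough.

### 1.3 Related work

The general theory for i.i.d. steps is in [8, 9, 17]; see also the recent work of Duquesne and Winkel [10] on measured forests. Broutin, Duquesne and Wang [4] treat multiplicative graphs by embedding them in Galton–Watson forests. Conchon-Kerjan and Goldschmidt [6] and Donderwinkel [8] treat i.i.d. degrees by a change of measure.

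Other results use exchangeability [2, 5] or the branching property. Among the latter, Powell [20] and Horton and Powell [11] compare the height with a depth-first martingale. Li, Pardoux and Wakolbinger [18] construct height processes for branching with an interaction through the drift.

Several of our ideas have earlier sources. Reading the height from the numbers $r_u(k)$ comes from [9, 19], and cutting at a grid of heights to prove tightness comes from [9]. Our exponential weights are related to the tilt in [8]. Theorem 1.1 is analogous to the continuity of stochastic integrals along uniformly tight sequences [14, 15], a result that we also use.

## 2 The construction of the height process

### 2.1 Measuring height in the discrete forest

For a sequence $(y_k)$, write $\langle y\rangle_t=N^{-1}\sum_{k<\lfloor Nt\rfloor}y_k$.

The child of $k$ with $j$ younger siblings has $R$-value $R_k+j$. We use this as the definition of $R$ for children that are never visited. It gives
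$$\mathbb E_k\sum_{v\text{ child of }k}e^{-\lambda R_v/a}=e^{-\lambda R_k/a}\big(1-\varphi_k(\lambda)/\gamma\big).\tag{2.1}$$

Let $\tau$ be a bounded stopping time. Every non-root visited before $\tau$ is a child of a vertex visited before $\tau$. Hence, for nonnegative vertex labels $Z_v$,
$$\mathbb E\sum_{k<\tau}Z_k\le\mathbb E\sum_{k<\tau,\ h_k=0}Z_k+\mathbb E\sum_{k<\tau}\mathbb E_k\sum_{v\text{ child of }k}Z_v.\tag{2.2}$$

A *ruler* with steps at most $\varepsilon$ gives an $\mathcal F_k$-measurable length $\ell_k(j)\in[0,\varepsilon]$ to the edge from $k$ to its child with $j$ younger siblings. We denote the ruler by $A$, where $A_v$ is the length of the path from the root to $v$. For a fixed $b>0$, its *clock* is
$$c_k=\gamma\,\mathbb E_k\sum_{j<\xi_k}e^{-bj/a}\ell_k(j).$$

The rescaled height $h/\gamma$ is a ruler, with clock $1-\varphi_k(b)/\gamma$. For $\lambda>0$ and $\mathcal F_k$-measurable $\theta_k\in[0,\varepsilon]$, the *$(\lambda,\theta)$-ruler* has $\ell_k(j)=\theta_k(1-e^{-\lambda j/a})$. For this ruler,
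$$A_k=\sum_{u<k}\theta_u\big(1-e^{-\lambda r_u(k)/a}\big),\qquad c_k=\theta_k\big(\varphi_k(b+\lambda)-\varphi_k(b)\big).\tag{2.3}$$

Put $F(x,y)=(e^{-x}-e^{-y})^2$. On $\mathbb R_+^2$, its first derivatives are bounded by $2$ in absolute value.

**Lemma 2.1 (comparison of rulers).** *Let $A,A'$ be rulers with steps at most $\varepsilon$ and clocks $c,c'$. Let $\tau$ be a bounded stopping time with $\varphi_k(b)\ge0$ for $k<\tau$. With $F$ and its derivatives evaluated at $(A_k,A'_k)$,*
$$2\,\mathbb E\langle e^{-bR/a}F\rangle_{\tau/N}\le\mathbb E\big\langle e^{-bR/a}\big((c-1)\partial_1F+(c'-1)\partial_2F\big)\big\rangle_{\tau/N}+2\varepsilon\,\mathbb E\langle c+c'\rangle_{\tau/N}.$$

*Proof.* We have $\partial_1^2F\le4$, $\partial_2^2F\le4$ and $\partial_1\partial_2F\le0$. So for $\ell,\ell'\in[0,\varepsilon]$,
$$F(x+\ell,y+\ell')\le F+\ell\,\partial_1F+\ell'\,\partial_2F+2\varepsilon(\ell+\ell').$$
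Let $Z_v=e^{-bR_v/a}F(A_v,A'_v)$, which vanishes at roots. For $k<\tau$, identity (2.1) gives
$$\gamma\Big(\mathbb E_k\sum_{v\text{ child of }k}Z_v-Z_k\Big)\le e^{-bR_k/a}\big(c_k\partial_1F+c'_k\partial_2F\big)+2\varepsilon(c_k+c'_k).$$
By (2.2), the sum of the left side over $k<\tau$ has nonnegative expectation. Now use $\partial_1F+\partial_2F=-2F$. ∎

**Lemma 2.2.** *A $(\lambda,\theta)$-ruler with $\theta\le\varepsilon$ satisfies $|A_{k+1}-A_k|\le\varepsilon$. For $k<k'$,*
$$|A_{k'}-A_k|\le\frac{\varepsilon\lambda}{a}\Big(S_k+S_{k'}-2\min_{[k,k']}S\Big).$$

*Proof.* For $u<k$ we have $r_u(k')\le r_u(k)$, and these differences sum to at most $S_k-\min_{[k,k']}S$. Also $\sum_{k\le u<k'}r_u(k')=S_{k'}-\min_{[k,k']}S$. This gives the second bound. In a single step, at most one term of the sum in (2.3) changes, which gives the first. ∎

For the rest of Section 2, assume (C1) and (C2).

**Lemma 2.3 (localisation).** *Given $T,\varepsilon>0$, there are integers $b\ge2$, $B$ and $B'$ such that*
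$$\tau=\lfloor NT\rfloor\wedge\min\Big\{k:\ \varphi_k(b)<1,\ \text{ or }\ |S_k|\ge Ba,\ \text{ or }\ \sum_{j\le k}\varphi_j(b)>B'N\Big\}$$
*satisfies $\limsup_n\mathbb P(\tau<\lfloor NT\rfloor)\le\varepsilon$. For all $l\ge0$,*
$$\mathbb E\,\#\{k<\tau:\ h_k=l\}\le Be^{2bB}\,a\,e^{-l/\gamma}.\tag{2.4}$$

*Proof.* Choose $b$ by (C2) and $B$ by (C1). Let $\tau_0$ be defined like $\tau$, but without the clause involving $B'$. Before $\tau_0$ there are at most $Ba$ roots, and $R_k\le2Ba$.

Apply (2.1) and (2.2) to $Z_v=e^{-bR_v/a}$. This gives $\mathbb E\sum_{k<\tau_0}Z_k\varphi_k(b)/\gamma\le Ba$, and so
$$\mathbb E\sum_{k<\tau_0}\varphi_k(b)\le Be^{2bB}N.$$
Markov's inequality now provides $B'$. Applying (2.2) one generation at a time gives $\mathbb E\sum_{k<\tau,\,h_k=l}Z_k\le Ba(1-1/\gamma)^l$, which implies (2.4). ∎

### 2.2 The height process of the limit

From now on, deterministic times are chosen outside the countable set of fixed discontinuities of $X$. In the limit, predictability refers to the usual augmentation of the filtration of $X$.

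We need one elementary estimate. Let $Z$ be an adapted increasing process with $Z_0=0$, jumps at most $\varepsilon$, and compensator $\tilde Z$. Then
$$\mathbb P\Big(\sup_{t\le T}|Z_t-\tilde Z_t|>\delta,\ \min(Z_T,\tilde Z_T)\le x\Big)\le\frac{2\varepsilon(x+\varepsilon)}{\delta^2}.\tag{2.5}$$
To see this, stop when $Z$ first exceeds $x$, or, separately, when $\tilde Z$ does. In either case the stopped martingale $Z-\tilde Z$ has second moment at most $\mathbb E\sum(\Delta Z)^2\le\varepsilon(x+\varepsilon)$, and Kolmogorov's inequality applies.

For $\lambda\in\mathbb N$, put
$$V^n_t(\lambda)=\frac1a\sum_{k<\lfloor Nt\rfloor}\sum_{j<\xi_k}e^{-j/a}(1-e^{-\lambda j/a}),\qquad\kappa_k(\lambda)=\varphi_k(\lambda+1)-\varphi_k(1).$$
The process $V^n(\lambda)$ is increasing, has jumps at most $1$, and has compensator $\langle\kappa(\lambda)\rangle$. The next lemma is proved in the appendix.

**Lemma 2.4.** *The process $X$ is a semimartingale without negative jumps. Jointly with (C1), $[X^n]$ converges to $[X]$, and the finite-dimensional marginals of the processes $V^n(\lambda)$ converge to those of*
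$$V_t(\lambda)=\frac\lambda2[X]^c_t+\sum_{s\le t}v_\lambda(\Delta X_s),\qquad v_\lambda(x)=\int_0^xe^{-r}(1-e^{-\lambda r})\,dr.$$

Let $\tilde V(\lambda)$ be the compensator of $V(\lambda)$. It is determined by $X$ and its law. We do not claim that it is the limit of $\langle\kappa(\lambda)\rangle$.

A *simple weight* is a process
$$\theta_t=\sum_{j=0}^m\vartheta_j\mathbf 1_{\{t_j<t\le t_{j+1}\}},\qquad0=t_0<\dots<t_{m+1}=\infty,$$
where $\vartheta_j$ is a bounded continuous nonnegative function of finitely many values $X_s$ with $s\le t_j$. Write $\|\theta\|$ for the largest supremum of these functions.

Replacing $X$ by $X^n$ defines $\theta^n$. Its value at time $(k+1)/N$ is $\mathcal F_k$-measurable, and we denote it by $\theta_k$. By a monotone class argument, every predictable process with values in $[0,c]$ can be approximated by simple weights bounded by $c$. The approximation holds in probability, in $L^1([0,T],ds+dV(\lambda)+d\tilde V(\lambda))$.

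Call a sequence $(\lambda_i,\theta^i)$ of positive integers and simple weights *admissible* if $\|\theta^i\|\to0$ and, for every $T$,
$$\big\|\theta^i_s\,d\tilde V_s(\lambda_i)-ds\big\|_{\mathrm{TV}[0,T]}\to0\quad\text{in probability}.\tag{2.6}$$

**Lemma 2.5.** *Admissible sequences exist.*

*Proof.* Let $\tilde\kappa_s(\lambda)$ be a predictable density for the absolutely continuous part of $\tilde V(\lambda)$. It is nondecreasing in $\lambda$ almost everywhere. Let $\mathcal N$ be a predictable set with Lebesgue-null sections that carries all the singular parts.

We claim that $\tilde\kappa_s(\lambda)\to\infty$ for almost every $(\omega,s)$. Fix $M$ and $T$, and let
$$\Gamma=\{(\omega,s)\notin\mathcal N:\ s\le T,\ \tilde\kappa_s(\lambda)\le M\text{ for all }\lambda\}.$$
Write $|\Gamma|$ for the Lebesgue measure of its section. For every $\lambda$ we have $\mathbb E\int\mathbf 1_\Gamma\,dV(\lambda)\le MT$.

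Fix $\varepsilon$, and take $b,B'$ from Lemma 2.3. Given $M'\ge1$, use (C2) to choose $\lambda$ such that, outside an event of asymptotic probability at most $2\varepsilon$,
$$\kappa_k(\lambda)\ge M'-\varphi_k(b)\quad(k<\lfloor NT\rfloor),\qquad\langle|\varphi(b)|\rangle_T\le B'.\tag{2.7}$$
Choose a simple weight $u\le1$ such that $\int_0^T|u-\mathbf 1_\Gamma|\,(ds+dV(\lambda))\le1/M'$ with probability at least $1-\varepsilon$.

By Markov's inequality and Lemma 2.4, $\int_0^Tu^n\,dV^n(\lambda)\le MT/\varepsilon+2$ outside asymptotic probability $2\varepsilon$. By (2.5), $\langle u\kappa(\lambda)\rangle_T\le y$ outside asymptotic probability $3\varepsilon$, where $y$ depends only on $M,T,\varepsilon$. Together with (2.7), this gives $M'\langle u\rangle_T\le y+B'$ outside asymptotic probability $5\varepsilon$. Hence
$$\mathbb P\big(|\Gamma|>(y+B'+1)/M'\big)\le6\varepsilon.$$
Letting $M'\to\infty$ and then $\varepsilon\to0$ proves the claim.

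Now take $\theta=\mathbf 1_{\mathcal N^c}/\max(i,\tilde\kappa(\lambda))$. For this weight, the total variation in (2.6) is at most $\operatorname{Leb}\{s\le T:\tilde\kappa_s(\lambda)<i\}$. Choose $\lambda=\lambda_i$ large, and approximate $\theta$ on $[0,i]$ by a simple weight bounded by $1/i$. ∎

For $s\le t$, let $I^t_s=\inf_{s\le r\le t}X_r$. This is nondecreasing in $s$, and we write $I^{t,c}$ for its continuous part. Define
$$\mathcal H_t(\lambda,\theta)=\lambda\int_0^t\theta_s\,dI^{t,c}_s+\sum_{0<s\le t}\theta_s\big(1-e^{-\lambda\Delta I^t_s}\big).\tag{2.8}$$
The *height process of $X$* is
$$H=\lim_{i\to\infty}\mathcal H(\lambda_i,\theta^i)\quad\text{in probability in }L^0,\tag{2.9}$$
for any admissible sequence. Section 3.1 shows that this limit exists and does not depend on the sequence.

For a Lévy process with Laplace exponent $\psi$, we have $\tilde V_t(\lambda)=t\big(\psi(\lambda+1)/(\lambda+1)-\psi(1)\big)$. So one may take the constant weights $\theta=\lambda/\psi(\lambda)$. If $X$ is continuous with $[X]_t=\sigma^2t$, one may take $\theta=2/(\lambda\sigma^2)$, and then
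$$H_t=\frac2{\sigma^2}\Big(X_t-\inf_{s\le t}X_s\Big).\tag{2.10}$$

The link with the discrete forest is the following lemma, also proved in the appendix.

**Lemma 2.6.** *Let $\theta$ be a simple weight, and let $A$ be the corresponding $(\lambda,\theta)$-ruler. Then $(A_{\lfloor Nt\rfloor})_{t\ge0}$ converges in law to $\mathcal H(\lambda,\theta)$, both in $L^0$ and in finite-dimensional marginals. This holds jointly with the convergence in Lemma 2.4, and jointly for finitely many pairs $(\lambda,\theta)$.*

## 3 Joint convergence of the height process and the Łukasiewicz path

### 3.1 Convergence in measure

Assume (C1) and (C2), and fix an admissible sequence. Let $A^i$ be the $(\lambda_i,\theta^i)$-ruler, and let $c^i$ be its clock for a fixed integer $b\ge2$. Call a random variable *negligible* if it tends to $0$ in probability as $n\to\infty$ and then $i\to\infty$.

We use two standard consequences of the tightness of $X^n$ [3, Chapter 3]. First, given $\delta>0$, there is $\eta>0$ such that, with probability close to one, $[0,T]$ splits into intervals on each of which $X^n$ oscillates by at most $\delta$. All these intervals, except possibly the last, are longer than $\eta$. Second, for small $\eta$, it is unlikely that $X^n$ has two successive increments larger than $\delta$ in absolute value within time $\eta$.

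**Lemma 3.1.** *For $p\in\{0,1,2\}$, the variable $D_p=\sup_{t\le T}|\langle e^{-pA^i}(c^i-1)\rangle_t|$ is negligible.*

*Proof.* We drop the index $i$. Use the first consequence of tightness with $\delta=1/(4\lambda)$, together with Lemma 2.2. This gives $\eta=\eta_i>0$ such that, with probability at least $1-1/i$ for large $n$,
$$|A_k-A_{k'}|\le2\|\theta\|\quad\text{whenever }k,k'\le NT\text{ and }|k-k'|\le\eta N.\tag{3.1}$$
Indeed, such indices lie in the same interval or in adjacent ones, and crossing between adjacent intervals takes one step.

Take a grid $(s_j)$ of mesh less than $\eta/2$. For $s\in(s_j,s_{j+1}]$, put
$$u^n_s=\exp\big(-pA_{\lfloor Ns_j\rfloor}\big),\qquad u_s=\exp\big(-p\mathcal H_{s_j}(\lambda,\theta)\big).$$
Both processes are predictable and take values in $[0,1]$. Write $u_k=u^n_{(k+1)/N}$. For fixed $t$, Lemmas 2.4 and 2.6 give, as $n\to\infty$,
$$\int_0^tu^n\theta^n\,dV^n(\lambda)-\int_0^tu^n\,ds\ \xrightarrow{d}\ \int_0^tu\theta\,dV(\lambda)-\int_0^tu\,ds.$$
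The right side tends to $0$ in probability as $i\to\infty$. This follows from (2.6), and from (2.5) applied to $\int u\theta\,dV(\lambda)$, whose jumps are at most $\|\theta\|$.

Apply (2.5) once more, now in the discrete filtration. It shows that $\langle u\theta\kappa(\lambda)\rangle_t-\langle u\rangle_t$ is negligible. The first term is nondecreasing in $t$, and the second is $1$-Lipschitz up to an error $1/N$. So the difference is negligible uniformly over $t\le T$. In particular, the case $p=0$ shows that $\langle\theta\kappa(\lambda)\rangle_T-T$ is negligible.

By (3.1), replacing $u_k$ by $e^{-pA_k}$ costs at most $4\|\theta\|\langle\theta\kappa(\lambda)+1\rangle_T$, which is negligible. Finally,
$$0\le\theta_k\kappa_k(\lambda)-c_k\le\|\theta\|\,\kappa_k(b-1),$$
and $\langle\kappa(b-1)\rangle_T$ is tight by Lemma 2.4 and (2.5). So we may also replace $\theta\kappa(\lambda)$ by $c$. ∎

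**Proposition 3.2.** $\displaystyle\lim_{i\to\infty}\limsup_n\mathbb E\,\varrho\big(H^n,A^i_{\lfloor N\cdot\rfloor}\big)=0.$

*Proof.* Fix $T$ and $\varepsilon$, and take $\tau,b,B,B'$ from Lemma 2.3. Constants $C$ depend only on $T,b,B,B'$. Recall that $e^{-bR_k/a}\ge e^{-2bB}$ for $k<\tau$.

*Step 1: an auxiliary ruler.* Fix $M\ge1$, and choose $\lambda$ with
$$\limsup_n\mathbb P\Big(\min_{k<NT}\varphi_k(b+\lambda)<2M\Big)\le1/M.$$
Let $A^*$ be the $(\lambda,\theta^*)$-ruler, where
$$\theta^*_k=1/\max\big(M,\ \varphi_k(b+\lambda)-\varphi_k(b)\big).$$
Its clock satisfies $0\le c^*_k\le1$. Moreover, $c^*_k=1$ unless $\varphi_k(b+\lambda)<2M$ or $\varphi_k(b)>M$. Therefore
$$\limsup_n\mathbb E\langle|c^*-1|\rangle_{\tau/N}\le(T+B')/M.\tag{3.2}$$
The clock $c$ of the height satisfies $\langle|c-1|\rangle_{\tau/N}\le B'/\gamma$. Lemma 2.1 now gives
$$\limsup_n\mathbb E\langle F(h/\gamma,A^*)\rangle_{\tau/N}\le C/M.\tag{3.3}$$

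*Step 2: comparison with $A^i$.* Let
$$\tau'=\tau\wedge\min\Big\{k:\ \sum_{j\le k}c^i_j>N(T+1)\Big\}.$$
By Lemma 3.1, $\mathbf 1_{\{\tau'<\tau\}}$ is negligible. Apply Lemma 2.1 to $A^*$, $A^i$ and $\tau'$. For large $i$, both rulers have steps at most $1/M$, so the last term in that lemma is at most $C/M$. The term containing $c^*-1$ is controlled by (3.2).

The remaining term is the expectation of
$$\big\langle e^{-bR/a}\,\partial_2F(A^*,A^i)\,(c^i-1)\big\rangle_{\tau'/N},\qquad\partial_2F=2e^{-A^*}e^{-A^i}-2e^{-2A^i}.$$
This variable is bounded by $2(2T+1)$, so it suffices to show that it is negligible. It is a linear combination of two expressions $\langle Ge^{-pA^i}(c^i-1)\rangle_{\tau'/N}$, with $G=e^{-bR/a-A^*}$ or $G=e^{-bR/a}$.

Neither choice of $G$ depends on $i$. Fix $\delta>0$. By tightness and Lemma 2.2, there is $m$, independent of $n$ and $i$, such that with probability at least $1-\delta$ the indices $k\le NT$ split into at most $m$ intervals on which $G$ oscillates by at most $\delta$. On this event, each expression is bounded in absolute value by
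$$2mD_p+\delta(2T+1).$$
Lemma 3.1 shows that both expressions are negligible. Hence
$$\limsup_i\limsup_n\mathbb E\langle F(A^*,A^i)\rangle_{\tau'/N}\le C/M.\tag{3.4}$$

*Step 3: conclusion.* Combine (3.3) and (3.4), using $F(x,z)\le2F(x,y)+2F(y,z)$, and let $M\to\infty$. By Cauchy–Schwarz, the double upper limit in the proposition is at most $\varepsilon+e^{-T}$. Since $\varepsilon$ and $T$ are arbitrary, it is zero. ∎

*Proof of Theorem 1.1.* Put $e_i=\limsup_n\mathbb E\varrho(H^n,A^i_{\lfloor N\cdot\rfloor})$. Lemma 2.6 gives
$$\mathbb E\,\varrho\big(\mathcal H(\lambda_i,\theta^i),\mathcal H(\lambda_j,\theta^j)\big)\le e_i+e_j.$$
Since $e_i\to0$, the limit (2.9) exists, and it is a measurable function of $X$. Interlacing two admissible sequences shows that they have the same limit. Admissibility depends only on the law of $X$, so the same is true of this function.

The joint convergence follows from Lemma 2.6, Proposition 3.2 and the standard approximation theorem [3, Theorem 3.2]. Finally, (2.4) gives
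$$\mathbb E\operatorname{Leb}\{t<\tau/N:\ H^n_t>y\}\le Ce^{-y}.$$
Thus $H$ is finite almost everywhere. ∎

### 3.2 Uniform convergence

Let $\mathcal M_n$ satisfy (1.1). Let $\underline\varphi_n(\lambda)$ be the infimum of the values of $\varphi_k(\lambda)$ over all $\mu_k\in\mathcal M_n$.

**Lemma 3.3.** *We have $\liminf_n\underline\varphi_n(\lambda)\to\infty$ as $\lambda\to\infty$. Moreover, let $\tau$ be a stopping time with $\mu_k\in\mathcal M_n$ for $k<\tau$. Then*
$$\mathbb P\big(k\text{ has a descendant }l\text{ generations later that is visited before }\tau\ \big|\ \mathcal F_k\big)\le q_n(l).$$

*Proof.* For $x=1-e^{-\lambda/a}$,
$$1-g_n(1-x)=x\big(1-\underline\varphi_n(\lambda)/\gamma\big).$$
Suppose that $\underline\varphi_n(\lambda)\le M$, where $0<M<\gamma$. Both $g_n$ and $\underline\varphi_n$ are nondecreasing, so induction gives
$$q_n(l)\ge(1-e^{-\lambda/a})(1-M/\gamma)^l.$$
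If the supposition holds for infinitely many $n$, then $\limsup_na\,q_n(\gamma)\ge\lambda e^{-M}$. For large $\lambda$ this contradicts (1.1).

We prove the second assertion by induction on $l$, the case $l=0$ being trivial. A bound that holds at every deterministic index also holds at stopping times. Each child of $k$ is visited, if at all, at a stopping time by which the subtrees of its older siblings have been fully explored.

Condition successively at these times. Given $\mathcal F_{k+1}$, the probability that no child has such a descendant $l$ generations later is at least $(1-q_n(l))^{\xi_k}$. On $\{k<\tau\}$, the conditional expectation of this quantity given $\mathcal F_k$ is at least $g_n(1-q_n(l))=1-q_n(l+1)$. ∎

*Proof of Theorem 1.2.* The first part of Lemma 3.3 gives (C2). By Theorem 1.1, it remains to prove that $H^n$ is tight with continuous limit points.

Fix $T,\varepsilon,\delta$, and put $m=\lfloor\delta\gamma\rfloor$. Take $\mathcal M_n$ from (C3). Take $\tau$ from Lemma 2.3, stopped also at the first $k$ with $\mu_k\notin\mathcal M_n$. Then $\limsup_n\mathbb P(\tau<\lfloor NT\rfloor)\le2\varepsilon$.

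Call a vertex $w$ *thin* if $h_w$ is a positive multiple of $m$ and $S_w-S_u\le a/\lambda$, where $u$ is the ancestor of $w$ that lies $m$ generations earlier. Note that $S_w-S_u=R_w-R_u$. Apply (2.1) and (2.2) over $m$ successive generations to the labels $e^{-\lambda(R_w-R_u)/a}$, and then use (2.4). This gives
$$\mathbb E\,\#\{w<\tau\text{ thin}\}\le e\Big(1-\frac{\underline\varphi_n(\lambda)}\gamma\Big)^m\sum_{i\ge0}\mathbb E\,\#\{u<\tau:\ h_u=im\}\le Ca\,e^{-m\underline\varphi_n(\lambda)/\gamma},$$
where $C$ does not depend on $n$ or $\lambda$.

Whether $w$ is thin is $\mathcal F_w$-measurable. By Lemma 3.3 and (1.1), we can therefore choose $\lambda$ so that, outside asymptotic probability $\varepsilon$, no thin vertex has a descendant $m$ generations later that is visited before $\tau$. We work on this event.

Suppose that $j<k<\tau$ and $|h_j-h_k|\ge4m$. Put $h_*=\min_{[j,k]}h$. One of $j,k$ has height at least $h_*+4m$. That vertex has ancestors $u_0<u_1<u_2$ at consecutive multiples of $m$, with $h_*<h_{u_0}\le h_*+m$. Its ancestral line continues for at least $m$ generations beyond $u_2$. So neither $u_1$ nor $u_2$ is thin, and
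$$S_{u_1}-S_{u_0}>a/\lambda,\qquad S_{u_2}-S_{u_1}>a/\lambda.$$
There are two cases.

- If that vertex is $k$, then $u_0,u_1,u_2\in[j,k]$. Indeed, the descendants of $u_0$ form an interval that contains $k$ and contains no vertex of height $h_*$.
- If that vertex is $j$, then some vertex in $(j,k]$ is not a descendant of $u_0$. So during $[j,k]$ the walk falls from $S_j\ge S_{u_1}$ to below $S_{u_0}$, and its downward steps have size one.

In both cases, for large $n$, the process $X^n$ has two successive increments of absolute value at least $1/(3\lambda)$ within $[j/N,k/N]$. By tightness, we can choose $\eta$ so that this happens with $k-j\le\eta N$ only with asymptotic probability at most $\varepsilon$.

Thus, outside asymptotic probability $4\varepsilon$, we have $|h_j-h_k|\le4\delta\gamma$ for all $j,k<\lfloor NT\rfloor$ with $|j-k|\le\eta N$. Since $h_0=0$, this proves the required tightness. Theorem 1.1 identifies every limit point. ∎

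### 3.3 The conditions are needed

**Proposition 3.4.** *Let $X$ be a Lévy process of infinite variation. Suppose that, for every choice of one law from each $\mathcal M_n$, the corresponding rescaled random walks converge to $X$. Then $H^n$ is tight with continuous limit points for every sequence of adapted forests with all $\mu_k\in\mathcal M_n$ if and only if (1.1) holds.*

*Proof.* By hypothesis, the rescaled one-step characteristics converge uniformly over $\mathcal M_n$. The semimartingale limit theorem [13, Section VIII.2] then gives (C1) for every such sequence of forests. So sufficiency follows from Theorem 1.2.

Conversely, suppose that $a\,q_n(m)\to\infty$ along a subsequence, where $m=\lfloor\delta\gamma\rfloor$. Give each vertex at height $l<m$ a law $\mu\in\mathcal M_n$ whose generating function $g_\mu$ satisfies
$$1-g_\mu\big(1-q_n(m-l-1)\big)\ge\Big(1-\frac1{2m}\Big)q_n(m-l).$$
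Use any fixed law from $\mathcal M_n$ at larger heights. By concavity of $x\mapsto1-g_\mu(1-x)$, the successive trees independently reach height $m$ with probability at least $q_n(m)/2$.

Hence, for each $\varepsilon>0$, with probability tending to one, height $m$ is visited before $S$ falls to $-\varepsilon a$. Since $X$ takes negative values immediately, this visit occurs at time $o_{\mathbb P}(N)$. As $H^n_0=0$, this rules out tightness with continuous limit points. ∎

**Example 3.5.** Take $a=\gamma=n$. Let $\xi_k=1$ when $\lfloor k/n\rfloor$ is odd. Otherwise, let the $\xi_k$ be independent and uniform on $\{0,2\}$.

Then $S$ is a martingale with bounded steps, and $X^n$ converges to a Brownian motion with variance $1/2$. However, $H^n$ increases linearly by $1$ on every second interval of length $1/n$. It therefore cannot converge in measure to a finite process. So (C2) cannot be omitted from Theorem 1.1.

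## 4 Application to critical random graphs

### 4.1 Models and results

**The configuration model.** Take degrees $d_1\ge\dots\ge d_n\ge1$, depending on $n$, with even sum $L$. Suppose that $\gamma=O(a)$ and $L\sim a^2\gamma$. Let
$$\nu_n(j)=\frac1L\sum_id_i\mathbf 1_{\{d_i=j+1\}}.$$
Consider the following conditions.

**(CM1)** $a^{-2}\sum_id_i(d_i-2)\to\beta\in\mathbb R$.

**(CM2)** $d_i/a\to x_i$ for each $i$, and $a^{-3}\sum_id_i(d_i-2)^2\to\sigma^2+\sum_ix_i^3<\infty$ for some $\sigma\ge0$.

**(CM3)** Either $\sigma>0$ or $\sum_ix_i^2=\infty$.

**(CM4)** For every $\delta>0$, a Galton–Watson tree with offspring law $\nu_n$ reaches height $\lfloor\delta\gamma\rfloor$ with probability $O(1/a)$.

We explore the graph with a stack of half-edges. When the stack is empty, discover a *start vertex*, chosen among the undiscovered vertices with probability proportional to degree. Put its half-edges on the stack as roots.

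At step $k$, remove the top half-edge. If it is unpaired, pair it with a uniformly chosen other unpaired half-edge. If this discovers a vertex, the other half-edges of that vertex go on the stack as children. In all other cases $\xi_k=0$. Once the graph is exhausted, set $\xi_k=0$.

With this exploration, $h_k$ is the depth in the spanning forest of the vertex that carries the $k$th half-edge.

Let $W$ be a standard Brownian motion, and let the $E_i$ be independent exponential variables of rates $x_i$, independent of $W$. The Aldous–Limic process [1] is
$$Y_t=\sigma W_t+\beta t-\tfrac12\sigma^2t^2+\sum_i\big(x_i\mathbf 1_{\{E_i\le t\}}-x_i^2t\big).$$

**Theorem 4.1.** *Under (CM1)–(CM3), $(X^n,H^n)$ converges in law in $\mathbb D(\mathbb R_+,\mathbb R)\times L^0$ to $Y$ and its height process. If (CM4) also holds, that height process is continuous and the convergence holds in $\mathbb D(\mathbb R_+,\mathbb R)^2$.*

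**Percolation on arbitrary graphs.** Let $G_n$ be finite graphs with degrees at most $\Delta_n$, where $\Delta_n\ge3$. Keep each edge independently with probability $p_n$. Take $\gamma=a$, and assume that
$$p_n\to p,\qquad(\Delta_n-1)p_n\le1+O(1/a).$$
Explore depth-first, the children of a vertex being its undiscovered neighbours across open edges. When the stack is empty, choose start vertices by any adapted rule until one has such neighbours, and make those neighbours roots. Once the graph is exhausted, set $\xi_k=0$.

**Theorem 4.2.** *If $X^n$ converges in law to a process $X$, then*
$$(X^n,H^n)\xrightarrow{d}\Big(X_t,\ \frac2{1-p}\big(X_t-\inf_{s\le t}X_s\big)\Big)_{t\ge0}\quad\text{in }\mathbb D(\mathbb R_+,\mathbb R)^2.$$

No symmetry, expansion or girth condition is imposed on $G_n$.

### 4.2 Related work

For deterministic degrees, exploration walks were studied in [7]. Metric limits in the heavy-tailed regime were obtained in [12] by other constructions. For i.i.d. power-law degrees, [6, 8] obtain both height processes and metric limits. Theorem 4.1 treats the Brownian, heavy-tailed and mixed regimes together.

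Both theorems concern the coding processes. We do not carry out the further steps needed for a Gromov–Hausdorff–Prokhorov limit of the components, namely ordering them by size and inserting the surplus edges.

### 4.3 Proofs

*Proof of Theorem 4.1.* Condition (C1), with $X=Y$, is a standard calculation, given in the appendix. At step $k<NT$, at least $L-2NT-1$ partners are available, and $N/L=O(1/\gamma)$. Therefore
$$\mu_k(j)\le(1+C/\gamma)\,\nu_n(j)\qquad(j\ge1).\tag{4.1}$$

Let $\varphi^\nu_n$ be the value of $\varphi_k$ when $\mu_k=\nu_n$. By (4.1), $\varphi_k(\lambda)\ge\varphi^\nu_n(\lambda)-C$ whenever $\varphi^\nu_n(\lambda)\ge0$. By (CM1) and (CM2),
$$\varphi^\nu_n(\lambda)=\frac\gamma L\sum_id_i\Big(2-d_i+\sum_{j<d_i-1}(1-e^{-\lambda j/a})\Big)\longrightarrow-\beta+\frac{\lambda\sigma^2}2+\sum_ix_i\int_0^{x_i}(1-e^{-\lambda r})\,dr.$$
By (CM3), this limit tends to infinity with $\lambda$. So (C2) holds, and Theorem 1.1 applies.

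Now let $\mathcal M_n$ consist of all laws satisfying (4.1). The function $f(x)=1-\sum_j\nu_n(j)(1-x)^j$ is concave and increasing, and it vanishes at $0$. Induction gives
$$q_n(l)\le(1+C/\gamma)^lf^{\circ l}(1).$$
Thus (CM4) implies (C3), and Theorem 1.2 applies. ∎

*Proof of Theorem 4.2.* Given $\mathcal F_k$, the variable $\xi_k$ is binomial, with at most $\Delta_n-1$ trials and success probability $p_n$. Let $\mathcal M_n$ be the set of these laws. Choose a constant $K\ge0$ such that $m:=1+K/a\ge(\Delta_n-1)p_n$. For large $n$ and $x\in[0,1]$,
$$g_n(1-x)\ge\Big(1-\frac{mx}{\Delta_n-1}\Big)^{\Delta_n-1}\ge1-mx+cx^2,$$
where $c>0$ is an absolute constant. Hence $1/q_n(l+1)\ge1/(mq_n(l))+c/m^2$. It follows that $1/q_n(l)\ge cl\,m^{-l-1}$, which gives (1.1). So Theorem 1.2 applies.

It remains to identify $H$. The conditional fourth moments of $\xi_k$ are bounded, so $X$ is continuous. Put $m_k=\mathbb E_k\xi_k\le m$. Both $S_{\lfloor NT\rfloor}$ and its martingale part are $O_{\mathbb P}(a)$. Therefore
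$$\sum_{k<NT}|m_k-1|=O_{\mathbb P}(a)=o_{\mathbb P}(N).$$
The conditional variance of $\xi_k$ is $m_k(1-p_n)$, so $[X^n]_t\to(1-p)t$ in probability. Lemma 2.4 and (2.10) complete the proof. ∎

## Appendix: proofs of technical results

*Proof of Lemma 2.4.* We use the theorem of [14, 15], in the form of [13, Theorems VI.6.22 and VI.6.26]. Suppose that $X^n\to X$ in law and that, for each $T$, the integrals $\int_0^Tu\,dX^n$ form a tight family as $n$ and the predictable process $|u|\le1$ vary. Then $X$ is a semimartingale, and $(X^n,[X^n])\to(X,[X])$ in law.

To check the hypothesis, take $\tau,b,B$ from Lemma 2.3. The process $U_k=e^{-bS_{k\wedge\tau}/a}$ is a submartingale with values in $(0,e^{bB}]$. Its compensator has mean at most $e^{bB}$, and its martingale part has $L^2$-norm at most $e^{bB}$. So integrals of uniformly bounded predictable sequences against $U$ are bounded in $L^1$.

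For $k<\tau$ we have $1/U_k\le e^{bB}$ and
$$\frac{S_{k+1}-S_k}a=-\frac{U_{k+1}-U_k}{bU_k}+e_k,\qquad e_k\ge0.$$
Summing over $k$ shows that $\sum_{k<\tau}e_k$ is tight on the event $\{\tau=\lfloor NT\rfloor\}$. The hypothesis follows, because this event has probability arbitrarily close to one. The limit has no negative jumps, since those of $X^n$ have size $1/a$.

We turn to $V^n(\lambda)$. If $\xi_k\le\delta a$, the corresponding increment of $V^n(\lambda)$ equals
$$(1+O_\lambda(\delta))\,\frac{\lambda\,\xi_k(\xi_k-1)}{2a^2}.$$
If $\xi_k>\delta a$, it equals $v_\lambda((\xi_k-1)/a)+O_\lambda(1/a)$, and the number of such steps is tight. Since $\xi_k(\xi_k-1)=(\xi_k-1)^2+(\xi_k-1)$, we obtain
$$V^n_t(\lambda)=\frac\lambda2[X^n]_t+\sum_{s\le t}\Big(v_\lambda(\Delta X^n_s)-\frac\lambda2(\Delta X^n_s)^2\Big)+o_{\mathbb P}(1).$$
The summand is $O(|\Delta X^n_s|^3)$ for small jumps. So small jumps contribute little to the sum, by tightness of $[X^n]_t$. Large jumps converge by (C1). ∎

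*Proof of Lemma 2.6.* For the path $X^n$, the function $I^t$ is a step function. It jumps by $r_u(\lfloor Nt\rfloor)/a$ at time $(u+1)/N$. So (2.8), evaluated for $X^n$ and $\theta^n$, is exactly $A_{\lfloor Nt\rfloor}$.

By Skorokhod representation, we may assume that $X^n\to X$ almost surely. Let $t$ be a continuity point of $X$. There are time changes of $[0,t]$, fixing $t$ and the grid points of $\theta$, after which $X^n\to X$ uniformly. The corresponding functions $I^t$ then converge uniformly too, and the values of $\theta^n$ converge to those of $\theta$.

Rewrite (2.8) as
$$\lambda\int_{(0,t]}\theta_s\,dI^t_s-\sum_{0<s\le t}\theta_s\big(\lambda\Delta I^t_s-1+e^{-\lambda\Delta I^t_s}\big).$$
The integral converges because $\theta$ is a step function. In the sum, jumps smaller than $\delta$ contribute at most $\|\theta\|\lambda^2\delta\,(I^t_t-I^t_0)/2$, while the finitely many larger jumps converge. We therefore have convergence at every continuity point of $X$, which proves both assertions. ∎

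*Proof of (C1) for the configuration model.* Vertices are discovered in size-biased order. Realise this order by independent exponential times $E^n_i$ with rates $y_i=d_i/a$, and put $z_i=(d_i-2)/a$. Note that $\sum|z_i|y_i^2\le3\sum z_i^2y_i=O(1)$. We have
$$\sum_iz_i\mathbf 1_{\{E^n_i\le t\}}=\sum_iz_i\big(\mathbf 1_{\{E^n_i\le t\}}-y_i(E^n_i\wedge t)\big)+t\sum_iz_iy_i-\sum_iz_iy_i(t-E^n_i)^+.$$
The middle term tends to $\beta t$.

Choose $J_n\to\infty$ so slowly that $\sum_{i\le J_n}z_i^2y_i\to\sum x_i^3$, and that both $\sum_{i>J_n}z_i^2y_i$ and $\sum_{i>J_n}z_iy_i^2$ tend to $\sigma^2$. Split the first and last sums into three independent parts.

- For each fixed $i$, the two terms together converge to $x_i\mathbf 1_{\{E_i\le t\}}-x_i^2t$.
- The terms with $J<i\le J_n$ are uniformly small on compact intervals, as $n\to\infty$ and then $J\to\infty$. This follows from Doob's inequality for the first sum, and from a first moment bound for the last.
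- For $i>J_n$, we have $\max y_i\to0$. The first sum is a martingale with vanishing jumps, whose bracket $\sum z_i^2y_i(E^n_i\wedge t)$ tends to $\sigma^2t$. It therefore converges to $\sigma W$. The last sum has mean tending to $\sigma^2t^2/2$, vanishing variance and a tight derivative, so it converges locally uniformly to $\sigma^2t^2/2$.

Thus the left side converges to $Y$. Since $\sum y_i\sim N$ and $\sum y_i^2=O(\gamma)$, the number of times $E^n_i\le t$ is $Nt+o_{\mathbb P}(N)$, locally uniformly in $t$. Let $\hat Y_j$ be the sum of $d-2$ over the first $j$ discovered vertices. We conclude that $\hat Y_{\lfloor N\cdot\rfloor}/a\to Y$.

After $k$ steps, let $j_k\le2k$ be the number of discovered vertices, $s_k$ the number of start vertices, and $w_k$ the number of pairings that discovered no vertex. The number of unpaired half-edges on the stack is
$$Q_k=\hat Y_{j_k}+2s_k-2w_k.$$
It vanishes just before each start, so $\max_{k\le NT}Q_k=O_{\mathbb P}(a)$. It follows that $w_k=O_{\mathbb P}(Na/L)=O_{\mathbb P}(1)$, and then that $s_k=O_{\mathbb P}(a)$.

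At most $2w_k$ steps fail to discover a vertex by pairing. So, uniformly over $k\le NT$,
$$j_k=k+O_{\mathbb P}(a),\qquad S_k=\hat Y_{j_k}-\sum_{\text{start vertices}}(d-2)+O_{\mathbb P}(1).$$

It remains to bound the last sum. We have $\mathbb E\sum_id_i|d_i-2|\mathbf 1_{\{E^n_i\le2T\}}=O(a^2)$. By (CM1), for a start vertex the conditional mean of $d-2$ is therefore uniformly $O_{\mathbb P}(1/\gamma)$. By (CM2), its conditional second moment is $O(a/\gamma)$. By Doob's inequality, the sum over the $O_{\mathbb P}(a)$ start vertices is uniformly
$$O_{\mathbb P}\big(a/\gamma+a/\sqrt\gamma\big)=o_{\mathbb P}(a).$$
Hence $X^n\to Y$ in law. ∎

## References

1. D. Aldous and V. Limic. The entrance boundary of the multiplicative coalescent. *Electron. J. Probab.* 3 (1998).
2. D. Aldous, G. Miermont and J. Pitman. The exploration process of inhomogeneous continuum random trees, and an extension of Jeulin's local time identity. *Probab. Theory Related Fields* 129 (2004).
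3. P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.
4. N. Broutin, T. Duquesne and M. Wang. Limits of multiplicative inhomogeneous random graphs and Lévy trees: limit theorems. *Probab. Theory Related Fields* 181 (2021).
5. N. Broutin and J.-F. Marckert. Asymptotics of trees with a prescribed degree sequence and applications. *Random Structures Algorithms* 44 (2014).
6. G. Conchon-Kerjan and C. Goldschmidt. The stable graph: the metric space scaling limit of a critical random graph with i.i.d. power-law degrees. *Ann. Probab.* 51 (2023).
7. S. Dhara, R. van der Hofstad, J. van Leeuwaarden and S. Sen. Critical window for the configuration model: finite third moment degrees. *Electron. J. Probab.* 22 (2017); and Heavy-tailed configuration models at criticality. *Ann. Inst. Henri Poincaré Probab. Stat.* 56 (2020).
8. S. Donderwinkel. Convergence of the height process of supercritical Galton–Watson forests with an application to the configuration model in the critical window. arXiv:2105.12109.
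9. T. Duquesne and J.-F. Le Gall. *Random trees, Lévy processes and spatial branching processes.* Astérisque 281 (2002).
10. T. Duquesne and M. Winkel. Mass erasure on measured $\mathbb R$-trees, applications to Lévy forests. arXiv:2608.09856.
11. E. Horton and E. Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.
12. S. Bhamidi, S. Dhara, R. van der Hofstad and S. Sen. Universality for critical heavy-tailed network models: metric structure of maximal components. *Electron. J. Probab.* 25 (2020); and Global lower mass-bound for critical configuration models in the heavy-tailed regime. *Electron. J. Probab.* 27 (2022).
13. J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
14. A. Jakubowski, J. Mémin and G. Pagès. Convergence en loi des suites d'intégrales stochastiques sur l'espace $\mathbb D^1$ de Skorokhod. *Probab. Theory Related Fields* 81 (1989).
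15. T. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* 19 (1991).
16. A. Lambert. The genealogy of continuous-state branching processes with immigration. *Probab. Theory Related Fields* 122 (2002).
17. J.-F. Le Gall and Y. Le Jan. Branching processes in Lévy processes: the exploration process. *Ann. Probab.* 26 (1998).
18. Z. Li, E. Pardoux and A. Wakolbinger. The height process of a continuous state branching process with interaction. arXiv:1904.04151.
19. J.-F. Marckert and A. Mokkadem. The depth first processes of Galton–Watson trees converge to the same Brownian excursion. *Ann. Probab.* 31 (2003).
20. E. Powell. An invariance principle for branching diffusions in bounded domains. *Probab. Theory Related Fields* 173 (2019).
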